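\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Structure Theory of Semiconcave Spaces beyond Busemann Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

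\begin{abstract}
Han and Yin developed a Burago--Gromov--Perelman theory for spaces that are both $S$-concave and Busemann concave. We remove Busemann concavity, and weaken $S$-concavity to semiconcavity of distance functions with an arbitrary modulus. A finite-dimensional space in this class is doubling at small scales, has integer dimension, is rectifiable, and contains an open dense manifold part. Its singular strata are rectifiable and satisfy packing and Hausdorff measure bounds with the optimal exponents. A compact $S$-concave example shows that constancy of dimension and the measure contraction property for the Hausdorff measure are lost.

For spaces that are also Busemann concave, we answer two questions of Han and Yin: the interior singular set has codimension at least two, and the distance is induced by a Finsler structure that is continuous on a set of full measure.
\end{abstract}

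\maketitle
\tableofcontents

\section{Introduction}

\subsection{Toward a structure theory from semiconcavity alone}
A lower curvature bound in the sense of Alexandrov has two familiar consequences. Distance functions are semiconcave along geodesics, and contraction toward a point cannot shrink distances too fast. Both are used in the structure theory of Burago--Gromov--Perelman \cite{BGP}. In Finsler geometry they become separate conditions.

The first is Ohta's \emph{$S$-concavity} \cite{Ohta}. A complete geodesic space is $S$-concave if
\[
t\mapsto |p\gamma(t)|^2-St^2
\]
is concave for every point $p$ and every unit-speed geodesic $\gamma$. The second is \emph{Busemann concavity}, studied by Kell \cite{Kell}. It asks that
\begin{equation}\label{eq:BC}
|\gamma(t)\xi(t)|\ge t\,|\gamma(1)\xi(1)|,\qquad 0\le t\le 1,
\end{equation}
for all constant-speed geodesics $\gamma,\xi:[0,1]\to X$ with $\gamma(0)=\xi(0)$.

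The first condition is very mild: every compact smooth reversible Finsler manifold satisfies it for some $S$. The second is restrictive, and for a Riemannian manifold it means non-negative sectional curvature. We determine how much of the structure theory follows from the first condition.

\subsection{Earlier work}
Han and Yin \cite{HY1,HY2} studied spaces satisfying both conditions. In finite dimension they proved in \cite[Theorems 1.1--1.4]{HY2} that the dimension is a constant integer $n$, that $\mathrm{MCP}(0,n)$ holds for $\cH^n$, and that the space is rectifiable with normed tangent cones almost everywhere. They also obtained an open dense manifold part of full measure, and the estimate
\begin{equation}\label{eq:HY}
\dim_H\big(X\setminus\cA(k+1,\delta,\delta)\big)\le k,
\end{equation}
where $\cA(k,\delta,\delta)$ is their set of $(k,\delta,\delta)$-strained points. Their weak quadruple comparison needs only $S$-concavity. Busemann concavity enters when information is carried from one chart to the whole space. It supplies the global dimension bound, the doubling property, and the compactness of spaces of directions.

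Fujioka and Gu \cite{FG2} treated locally semiconcave spaces without Busemann concavity, assuming instead that the space is a G-space. Local compactness and unique local extension of geodesics are then hypotheses. For Alexandrov spaces, Li and Naber \cite{LiNaber} sharpened the dimension estimates of \cite{BGP} to packing estimates and rectifiability of the singular strata. The picture obtained below, with parts of different dimensions, resembles the one found by Lytchak and Nagano \cite{LN} under an upper curvature bound.

\subsection{Main results}
We work with \emph{$\lambda$-semiconcave spaces}, where $\lambda$ is a modulus (Definition~\ref{def:sc}). Every $S$-concave space is $\lambda$-semiconcave with $\lambda(\eps)=\eps/(2S)$. We assume neither local compactness, nor non-branching, nor extendability of geodesics. All spaces have more than one point.

Write $\beta_E(r)$ for the supremum of the cardinalities of $r$-separated subsets of $E$. We call a set \emph{$k$-rectifiable} if it is a countable union of sets bi-Lipschitz to subsets of $\R^k$; no null set is discarded. The open sets $A_k(\eps)$ of $(k,\eps)$-strained points and the strainer number are introduced in Definition~\ref{def:strainer}.

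\begin{theorem}[Dimension]\label{thm:A}
For a $\lambda$-semiconcave space $X$ the following are equivalent: $X$ has finite Hausdorff dimension; $X$ has finite strainer number; $X$ is doubling at scales at most $1$. In this case $X$ is proper, and its Hausdorff dimension, topological dimension and strainer number are the same integer $n$. Moreover $\cH^n(X)>0$, and there is $C=C(n,\lambda)$ such that
\[
\beta_{B(x,R)}(r)\le C(R/r)^n,\qquad \cH^n(B(x,R))\le CR^n
\]
for all $x\in X$ and $0<r\le R\le1$.
\end{theorem}

The next theorem strengthens \eqref{eq:HY}, even under the hypotheses of \cite{HY2}. The faces of a Euclidean cube show that the exponents are optimal.

\begin{theorem}[Singular strata]\label{thm:B}
Let $X$ be an $n$-dimensional $\lambda$-semiconcave space. Then $X$ is $n$-rectifiable. For $0\le k\le n$ and $0<\eps<1$, the closed set $E=X\setminus A_{k+1}(\eps)$ is $k$-rectifiable, and
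\[
\beta_{E\cap B(x,R)}(r)\le C(R/r)^k,\qquad \cH^k(E\cap B(x,R))\le CR^k
\]
for all $x\in X$ and $0<r\le R\le 1$, where $C=C(n,\lambda,\eps)$. If $X$ is $S$-concave, the same holds for $E=X\setminus\cA(k+1,\delta,\delta)$ and all $0<r\le R<\infty$, with $C=C(n,S,\delta)$.
\end{theorem}

Let $X^k$ be the set of points at which the local Hausdorff dimension is $k$. Let $M^k\subset X^k$ be the open set of points having a neighborhood bi-Lipschitz to an open subset of $\R^k$. A point is \emph{regular} if, for every $\theta>0$, it has a neighborhood that is $(1+\theta)$-bi-Lipschitz to an open subset of a finite-dimensional normed space.

\begin{theorem}[Manifold part and tangent cones]\label{thm:C}
Let $X$ be an $n$-dimensional $\lambda$-semiconcave space. Then $X=X^1\cup\dots\cup X^n$, and for each $k$:
\begin{enumerate}[label=(\roman*)]
\item $M^k$ is dense in $X^k$, and $\cH^{k-1}((X^k\setminus M^k)\cap B(x,R))\le C(n,\lambda)R^{k-1}$ for $R\le1$;
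\item the non-regular points of $X^k$ form a $(k-1)$-rectifiable set;
\item at each regular point of $X^k$ the Gromov--Hausdorff tangent cone is unique and is a $k$-dimensional normed space, which depends continuously on the regular point in the Banach--Mazur distance.
\end{enumerate}
In particular, $\bigcup_kM^k$ is open and dense, and $\cH^n(X\setminus M^n)=0$.
\end{theorem}

Three conclusions of \cite{HY2} are absent from these statements: constancy of dimension, density of $M^n$, and the measure contraction property. All three fail without Busemann concavity.

\begin{theorem}[Sharpness]\label{thm:D}
For some $S$ there is a compact two-dimensional $S$-concave space $X$ in which $M^1$ and $M^2$ are both non-empty, and $(X,\sd,\cH^2)$ satisfies no condition $\mathrm{MCP}(K,N)$. The points having no neighborhood homeomorphic to a manifold with boundary form a set of positive $\cH^1$-measure.
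\end{theorem}

We then return to the setting of \cite{HY2}. The following theorem answers the first question of \cite[Problem 7.5]{HY2}. Codimension two is optimal, as the product of a two-dimensional cone with $\R^{n-2}$ shows. By Theorem~\ref{thm:D}, Busemann concavity cannot be omitted.

\begin{theorem}[Codimension two]\label{thm:E}
Let $X$ be an $n$-dimensional $\lambda$-semiconcave Busemann concave space, $n\ge2$. Let $\Sigma$ be the closed set of points having no neighborhood bi-Lipschitz to a relatively open subset of $\R^{n-1}\times[0,\infty)$. Then $\Sigma$ is $(n-2)$-rectifiable and has locally finite $\cH^{n-2}$-measure. If $\partial_0X$ denotes the boundary of the Lipschitz manifold $X\setminus\Sigma$, then the non-regular points of $X\setminus\partial_0X$ form an $(n-2)$-rectifiable set.
\end{theorem}

The last theorem answers \cite[Problem 7.4]{HY2}. It is an analogue of the continuous Riemannian structure of Otsu and Shioya \cite{OS}.

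\begin{theorem}[Finsler structure]\label{thm:F}
Let $X$ be an $n$-dimensional $\lambda$-semiconcave Busemann concave space. There is a Borel set $X^\circ$ of full $\cH^n$-measure, covered by countably many bi-Lipschitz charts $F_\alpha:U_\alpha\to\R^n$ with $U_\alpha\subset X$ open, such that:
\begin{enumerate}[label=(\roman*)]
\item there are norms $N^\alpha_x$, continuous in $x\in X^\circ\cap U_\alpha$, with
\[
|yz|=(1+o(1))\,N^\alpha_x\big(F_\alpha(z)-F_\alpha(y)\big)\qquad\text{as }y,z\to x;
\]
\item the transition maps are strictly differentiable at the points of $X^\circ$, and their derivatives identify these norms;
\item $|xy|$ is the infimum of the Finsler lengths of the Lipschitz curves from $x$ to $y$ that lie in $X^\circ$ at almost all times.
\end{enumerate}
\end{theorem}

\subsection{Ideas and new ingredients}
The local tool is the strainer of \cite{BGP}, in the ordered form developed by Fujioka--Gu \cite{FG1} and Han--Yin. We restate the weak quadruple comparison as saying that strainer coordinates are almost affine along geodesics. With this formulation a pair can be added to a strainer with no loss in the parameter, so no self-improvement argument is needed.

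The first new ingredient is a proof of local compactness that uses no contraction (Proposition~\ref{prop:proper}). If local compactness fails at a $k$-strained point, we show that it also fails at a $(k+1)$-strained point. Our class is closed under ultralimits, so this gives a uniform doubling constant.

The second is that doubling and semiconcavity force almost straight triples in every large set (Lemma~\ref{lem:triples}). This replaces the compactness of spaces of directions.

The third is an analysis of the fibers of an $(n-1)$-strainer map (Proposition~\ref{prop:tri}). It detects the boundary without any cone structure on tangent spaces.

The last is a Finsler plane whose geodesics have bounded acceleration and nevertheless branch. It contains the example of Theorem~\ref{thm:D}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:strainers} treats strainers. Theorems~\ref{thm:A}--\ref{thm:C} are proved in Section~\ref{sec:structure}, Theorems~\ref{thm:E} and~\ref{thm:F} in Section~\ref{sec:BC}, and Theorem~\ref{thm:D} in Section~\ref{sec:example}. Section~\ref{sec:problems} lists what remains open.

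\section{Preliminaries}\label{sec:prelim}

\subsection{Basics from metric geometry}
We write $|xy|=\sd(x,y)$ and $\sd_p=\sd(p,\cdot)$. Geodesics are minimizing, and have unit speed unless stated otherwise. For a ball $B=B(x,\rho)$ put $2B=B(x,2\rho)$. On $\R^k$, the symbol $|v|$ denotes the \emph{maximum norm}. A space is \emph{doubling at scales at most $1$} if $\beta_{B(x,r)}(r/2)$ is bounded uniformly in $x$ and $r\le1$.

We use three standard facts. A complete locally compact geodesic space is proper \cite{BBI}. The topological dimension of a separable metric space is at most its Hausdorff dimension. Finally, by Ekeland's principle \cite{Ekeland}, if $\Phi\ge0$ is continuous on a complete space, $y$ is a point and $a>0$, then there is $z$ with
\begin{equation}\label{eq:Ekeland}
a|yz|\le\Phi(y),\qquad \Phi(w)\ge\Phi(z)-a|zw|\quad\text{for all }w.
\end{equation}

\subsection{Semiconcavity with a modulus}
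A \emph{modulus} is a non-decreasing function $\lambda:(0,1)\to(0,1)$ with $\lambda(\eps)\le\eps$. Write $[f]_{s,t}=(f(t)-f(s))/(t-s)$.

\begin{definition}\label{def:sc}
A \emph{$\lambda$-semiconcave space} is a complete metric space with a family of geodesics, called \emph{admissible}, with the following properties. The family is closed under restriction and reversal, and it joins any two points. If $\eps\in(0,1)$, $p$ is a point, and $\gamma:[0,l]\to X$ is admissible with $l<\lambda(\eps)\min\{1,|p\gamma(0)|\}$, then $f=\sd_p\circ\gamma$ satisfies
\begin{equation}\label{eq:sc}
[f]_{t_3,t_4}\le[f]_{t_1,t_2}+\eps\qquad\text{for }0\le t_1<t_2\le t_3<t_4\le l.
\end{equation}
\end{definition}

Inequality \eqref{eq:sc} implies
\begin{equation}\label{eq:sc2}
f'(t)\le f'(s)+\eps\ \text{ for a.e. }s<t,\qquad [f]_{0,l}\le[f]_{0,s}+\eps\ \text{ for }0<s\le l.
\end{equation}

\begin{example}
In an $S$-concave space, $f''\le S/f$ in the sense of distributions where $f>0$. So one may take all geodesics as admissible and $\lambda(\eps)=\eps/(2S)$. Alexandrov spaces of curvature at least $-1$ are covered as well, since there $f''\le1+1/f$. So are closed convex subsets of uniformly smooth Banach spaces, with straight segments admissible, because the derivative of the norm is uniformly continuous on the unit sphere. This includes $\ell^n_p$ for $1<p<2$ and $n\geq 2$, which is not $S$-concave for any $S$.
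\end{example}

A Lipschitz map $F:U\to\R^k$ is \emph{$\eps$-affine} if, along each admissible geodesic $\gamma:[0,l]\to U$, the derivative of each coordinate has essential oscillation at most $\eps$. In that case
\begin{equation}\label{eq:affine}
\big|[F\circ\gamma]_{s,t}-[F\circ\gamma]_{0,l}\big|\le\eps\qquad\text{for }0\le s<t\le l.
\end{equation}

\section{Strainers and strainer maps}\label{sec:strainers}
In Sections~\ref{sec:strainers}--\ref{sec:BC}, $X$ is a $\lambda$-semiconcave space.

\subsection{Straight pairs}
For $\eps\in(0,1)$ put
\[
\eta=\frac{\eps\,\lambda(\eps/5)}{30},\qquad \sigma=\sigma(\eps)=\frac{\eps\,\lambda(\eta)}{8}.
\]
The function $\sigma$ is increasing, $\sigma(\eps/2)\le\sigma(\eps)/2$, and $\sigma\le\eta/8\le\eps/1000$.

\begin{definition}
A pair $(p,q)$ is \emph{$\eps$-straight at $x$} if
\[
|xp|<1,\qquad 0<|xq|<\sigma|xp|,\qquad |pq|>|px|+(1-\sigma)|xq|.
\]
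\end{definition}

The next lemma is our version of the weak quadruple comparison \cite[Proposition 3.7]{HY2}. The idea of replacing $q$ by a point on a geodesic toward $q$ comes from there.

\begin{lemma}\label{lem:affine}
Let $(p,q)$ be $\eps$-straight at $x$, and let $U=B(x,3\sigma|xq|)$.
\begin{enumerate}[label=(\alph*)]
\item If $c$ is an admissible geodesic from $w\in U$ to $q$, then $|pc(s)|\ge|pw|+(1-2\eta)s$ for all $s$.
\item The function $\sd_p+\sd_q$ is $\eps$-Lipschitz along admissible geodesics in $U$, and $\sd_p$ is $\eps$-affine on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=|xq|$ and $e=\eps/5$. For $w\in U$ we have
\[
|pq|-|pw|>(1-4\sigma)r\ge(1-7\sigma)|wq|\ge(1-\eta)|wq|,
\]
and $|wq|<2r<\lambda(\eta)\min\{1,|pw|\}$. So (a) follows from \eqref{eq:sc2}.

Let $\gamma$ be admissible in $U$, and put $f=\sd_p\circ\gamma$ and $g=\sd_q\circ\gamma$. Let $t$ be an interior time at which both are differentiable, and let $c$ be admissible from $\gamma(t)$ to $q$. For small $h>0$ put $s=3h/\lambda(e)$ and $y=c(s)$. Since $2h<\lambda(e)(s-h)$, inequality \eqref{eq:sc} applies to $\sd_y$ along $\gamma|_{[t-h,t+h]}$ with error $e$. Together with the triangle inequality and (a), it gives
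\begin{align*}
g(t+h)-g(t)&\le|y\gamma(t+h)|-s\le s-|y\gamma(t-h)|+eh\\
&\le s-|py|+f(t-h)+eh\le f(t-h)-f(t)+2\eta s+eh.
\end{align*}
Here $2\eta s=eh$, so $f'(t)+g'(t)\le2e$. Reversing $\gamma$, we get $|f'+g'|\le2e$ almost everywhere.

The length of $\gamma$ is less than $6\sigma r\le\lambda(e)r/2$, and both $p$ and $q$ are at distance at least $r/2$ from $U$. Thus \eqref{eq:sc2} holds for $f$ and $g$ with error $e$. For almost all $t_1<t_2$,
\[
f'(t_1)+e\ge f'(t_2)\ge-g'(t_2)-2e\ge-g'(t_1)-3e\ge f'(t_1)-5e.\qedhere
\]
\end{proof}

\subsection{Definitions}

\begin{definition}\label{def:strainer}
A \emph{$(k,\eps)$-strainer} at $x$ is a list of pairs $(p_i,q_i)_{i=1}^k$, each $\eps$-straight at $x$, such that $|xp_1|<\eps$ and, for $i<j$ and $z\in\{p_j,q_j\}$,
\[
|xp_j|<\sigma|xq_i|,\qquad \big||p_iz|-|p_ix|\big|<3\eps|xz|.
\]
Its \emph{size} is $|xq_k|$, and its \emph{strainer map} is $F=(\sd_{p_1},\dots,\sd_{p_k})$. Let $A_k(\eps)$ be the set of points admitting such a strainer, and let $A_0(\eps)=X$. The \emph{strainer number} of $X$ is the supremum of those $k$ for which $A_k(\eps)\neq\emptyset$ for all $\eps$.

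A \emph{$(k,\eps)$-ball} is a ball $B$ of radius $\rho<\eps/4$, together with pairs that form a $(k,\eps)$-strainer of size greater than $4\rho/\sigma$ at every point of $2B$. For $k=0$ only the bound on $\rho$ is required, and $F$ is the map to $\R^0$.
\end{definition}

The sets $A_k(\eps)$ are open, decreasing in $k$, and increasing in $\eps$. All sufficiently small balls centered at a point of $A_k(\eps)$ are $(k,\eps)$-balls.

\begin{lemma}\label{lem:ball}
If $k\geq 1$ and $x$ has a $(k,\eps/2)$-strainer of size at least $r$, then $B(x,\sigma(\eps)r/100)$ is a $(k,\eps)$-ball.
\end{lemma}

\begin{proof}
Move $x$ within the doubled ball. Each distance from $x$ changes by less than $\sigma(\eps)r/50$, which is at most $\sigma(\eps)|xz|/50$ for every point $z$ of the strainer. Since $\sigma(\eps/2)\le\sigma(\eps)/2$, each defining inequality continues to hold with $\eps$ in place of $\eps/2$. The size stays above $r/2$.
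\end{proof}

\begin{lemma}[Adding a pair]\label{lem:add}
Let $B$ be a $(k,\eps)$-ball with strainer map $F$. Then $F$ is $\eps$-affine on $2B$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $w,p,q\in2B$, that $(p,q)$ is $\eps$-straight at $w$, and that $|F(z)-F(w)|<3\eps|wz|$ for $z=p,q$. Then appending $(p,q)$ gives a $(k+1,\eps)$-strainer at $w$.
\item Suppose that $y,z\in B$ are distinct and $|F(y)-F(z)|\le\eps|yz|$. Then $F$ is $2\eps$-Lipschitz along any admissible geodesic from $y$ to $z$, and the interior points of that geodesic lie in $A_{k+1}(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in2B$ we have $2B\subset B(w,\eps)$ and $2B\subset B(w,\sigma|wq_i|)$ for all $i$. This gives (a), and by Lemma~\ref{lem:affine} it shows that $F$ is $\eps$-affine. The geodesic in (b) lies in $2B$, so the Lipschitz bound follows from \eqref{eq:affine}. At an interior point $w$, apply (a) with $p=y$ and with $q$ slightly beyond $w$.
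\end{proof}

We next compare with \cite[Definitions 4.1 and 4.2]{HY2}. Put $\delta_S(s;t)=\arccos(1-(S-1)s/(2t))$, and let $\tilde\angle$ denote the Euclidean comparison angle. For $0<\delta<1/2$, a point $x$ of an $S$-concave space lies in $\cA(k,\delta,\delta)$ if there are pairs $(p_i,q_i)_{i=1}^k$ with three properties:
\begin{itemize}
\item any two consecutive terms $t,s$ of the list $|xp_1|,|xq_1|,\dots,|xp_k|,|xq_k|$ satisfy $0<s<t$ and $\delta_S(s;t)<\delta$;
\item $\tilde\angle p_ixq_i>\pi-\delta$ for all $i$;
\item $\tilde\angle yxz>\pi/2-\delta$ for $y\in\{p_i,q_i\}$, $z\in\{p_j,q_j\}$ and $i<j$.
\end{itemize}

\begin{lemma}\label{lem:compare}
If $X$ is $S$-concave, then $A_k(\eps)\subset\cA(k,\delta,\delta)$ for some $\eps=\eps(S,\delta)$.
\end{lemma}

\begin{proof}
In a $(k,\eps)$-strainer, consecutive distances have ratio less than $\sigma$. The law of cosines gives $\cos\tilde\angle p_ixq_i<-1+2\sigma$. For $y,z$ as above, Lemma~\ref{lem:affine}(b) gives $||yz|-|yx||\le4\eps|xz|$. Since also $|xz|<\sigma|xy|$, we get $|\cos\tilde\angle yxz|\le5\eps$.
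\end{proof}

\subsection{Openness and bi-Lipschitz charts}
As in \cite{FG1,HY1,HY2}, a weighted norm compensates for the asymmetry of strainers.

\begin{proposition}[Openness]\label{prop:open}
Let $B$ be a $(k,\eps)$-ball of radius $\rho$, with $\eps\le4^{-k-2}$. If $y\in B$, $v\in\R^k$ and $4^k|F(y)-v|<\rho$, then there is $z$ with $F(z)=v$ and $|yz|\le4^k|F(y)-v|$. In particular, $\dim_HB\ge k$.
\end{proposition}

\begin{proof}
Let $\Phi=\sum_i4^{-i}|\sd_{p_i}-v_i|$ and $a=4^{-k}/2$, and choose $z$ as in \eqref{eq:Ekeland}. Then $|yz|\le4^k|F(y)-v|$, so $z\in2B$.

Suppose that $|p_jz|\ne v_j$ for some $j$. Move from $z$ a short distance $t$ along an admissible geodesic, toward $p_j$ if $|p_jz|>v_j$ and toward $q_j$ otherwise. By Lemma~\ref{lem:affine}(a), $|\sd_{p_j}-v_j|$ decreases by at least $(1-\eps)t$. For $i<j$, the function $\sd_{p_i}$ is $\eps$-affine on the whole geodesic and has mean slope less than $3\eps$ in absolute value, so it changes by at most $4\eps t$. For $i>j$ it changes by at most $t$. Hence $\Phi$ decreases by at least
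\[
\Big(4^{-j}(1-\eps)-\tfrac13\,4^{-j}-\tfrac43\eps\Big)t>at,
\]
contrary to \eqref{eq:Ekeland}. The last assertion holds because $F$ is Lipschitz and $F(B)$ is open.
\end{proof}

\begin{proposition}[Charts]\label{prop:chart}
Let $F$ be the map of a $(k,\eps)$-strainer at $x$, with $\eps\le4^{-k-2}$. Suppose that some neighborhood of $x$ misses $A_{k+1}(\eps)$. Then $x$ has an open neighborhood $U$ such that $F$ is $\eps$-affine on $U$, the set $F(U)$ is open, and
\[
4^{-k}|yz|\le|F(y)-F(z)|\le|yz|\qquad\text{for }y,z\in U.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:add}(b), $F$ is injective on a small $(k,\eps)$-ball $B$ centered at $x$. For $y,z$ close to $x$, Proposition~\ref{prop:open} gives $z'\in B$ with $F(z')=F(z)$ and $|yz'|\le4^k|F(y)-F(z)|$. By injectivity, $z'=z$.
\end{proof}

\section{Geometric measure-theoretic structure}\label{sec:structure}
In Sections~\ref{ssec:doubling} and~\ref{ssec:strata} we assume that
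\begin{equation}\label{eq:H}
A_{n+1}(\eps_0)=\emptyset\quad\text{for some integer }n\text{ and some }\eps_0\le4^{-n-3}.
\end{equation}
By Proposition~\ref{prop:open}, this holds with $\eps_0=4^{-n-3}$ whenever $\dim_HX<n+1$. Constants may depend on $n$, $\lambda$ and $\eps_0$.

\subsection{Properness and doubling}\label{ssec:doubling}

\begin{proposition}\label{prop:proper}
The space $X$ is proper.
\end{proposition}

\begin{proof}
Write $\eps=\eps_0$. Let $Z$ be the closed set of points having no compact neighborhood. We must show that $Z=\emptyset$. In any non-empty open set, choose a point of $A_k(\eps)$ with $k$ as large as possible. Proposition~\ref{prop:chart} applies at this point, so $X\setminus Z$ is dense.

Suppose that $Z\neq\emptyset$, and let $k\le n$ be maximal with $Z\cap A_k(\eps)\ne\emptyset$. Take a $(k,\eps)$-ball $B=B(x,\rho)$ with $x\in Z$.

\step{Step 1: a non-compact family of geodesics.}
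The ball $\bar B(x,\rho/4)$ is complete and not compact. It therefore contains a $4a$-separated sequence $y_0,y_1,\dots$ for some $a>0$. Passing to a subsequence, we may assume that $|F(y_i)-F(y_j)|\le\eps a$ for all $i,j$. Choose $o\notin Z$ with $|oy_0|\le\eps a$. For $i\ge1$,
\[
|oy_i|\ge3a,\qquad|F(o)-F(y_i)|\le\eps|oy_i|.
\]
Let $\gamma_i:[0,1]\to B$ be admissible geodesics from $o$ to $y_i$, with constant speed. By Lemma~\ref{lem:add}(b), $F$ is $2\eps$-Lipschitz along each of them.

\step{Step 2: the time at which compactness is lost.}
Let $Y_t=\bigcup_{i\geq1}\gamma_i([0,t])$, and let $\tau$ be the supremum of the times $t$ for which $Y_t$ is totally bounded. The speeds are bounded, so $Y_\tau$ is totally bounded. We have $\tau>0$ because $o\notin Z$, and $\tau<1$ because the $y_i$ are separated.

Put $z_i=\gamma_i(\tau)$. The closure of $\{z_i\}$ is compact. If it missed $Z$, it would have a compact neighborhood, and $Y_t$ would be totally bounded for some $t>\tau$. So it contains a point $z\in Z$.

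\step{Step 3: straining $z$.}
Fix $0<s<\min\{3a(1-\tau),\sigma a\tau\}$, and choose $i$ with $|zz_i|<\sigma s/10$. Let $q$ be the point of $\gamma_i$ at distance $s$ beyond $z_i$. Then $|oz_i|\ge3a\tau$, and
\[
|oq|=|oz_i|+s,\qquad|F(o)-F(z_i)|\le2\eps|oz_i|,\qquad|F(q)-F(z_i)|\le2\eps s.
\]
It follows that $(o,q)$ is $\eps$-straight at $z$ and satisfies the hypotheses of Lemma~\ref{lem:add}(a). Thus $z\in Z\cap A_{k+1}(\eps)$, contrary to the choice of $k$.
\end{proof}

\begin{proposition}\label{prop:doubling}
The space $X$ is doubling at scales at most $1$, with a constant depending only on $n$, $\lambda$ and $\eps_0$.
\end{proposition}

\begin{proof}
Otherwise there are spaces $X_i$ with the same $n,\lambda,\eps_0$, and balls with $r_i\le1$ and $\beta_{B(x_i,r_i)}(r_i/2)\to\infty$. Dividing the metric by $r_i$ preserves $\lambda$-semiconcavity. It also preserves \eqref{eq:H}, since a strainer for the enlarged metric is a strainer for the original one.

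Let $Y$ be an ultralimit of the rescaled pointed spaces. It is complete. Call a geodesic of $Y$ admissible if it is an ultralimit of admissible geodesics. The length restriction in Definition~\ref{def:sc} is a strict inequality and \eqref{eq:sc} is a closed condition, so $Y$ is $\lambda$-semiconcave. A strainer is given by finitely many strict inequalities between distances, so a strainer in $Y$ would lift to some $X_i$. Hence $Y$ satisfies \eqref{eq:H}, and it is proper by Proposition~\ref{prop:proper}. But $Y$ contains an infinite bounded $1/2$-separated set.
\end{proof}

\subsection{Singular strata}\label{ssec:strata}
The use of sequences with rapidly growing distances goes back to \cite[Section 10]{BGP}; see also \cite{LN,HY2}. Here we compare geodesics at one fixed scale, so no space of directions is needed.

\begin{lemma}[Straight triples]\label{lem:triples}
For each $\eps$ there are constants $\Lambda,M,K$ with the following properties.
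\begin{enumerate}[label=(\alph*)]
\item Suppose that $q,y_1,\dots,y_M$ satisfy $0<|qy_i|<1/2$ and $|qy_{i+1}|\ge\Lambda|qy_i|$. Then $(y_j,q)$ is $\eps$-straight at $y_i$ for some $i<j$.
\item Every set of diameter less than $1/2$ with more than $K$ points contains $w,p,q$ such that $(p,q)$ is $\eps$-straight at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\Lambda=2/\lambda(\sigma/4)\ge8/\sigma$ and $r=|qy_1|$. Let $\gamma_i$ be admissible from $q$ to $y_i$. If $M$ is large, doubling gives $i<j$ with $|\gamma_i(r)\gamma_j(r)|\le\sigma r/4$. Then $f=\sd_{y_j}\circ\gamma_i$ satisfies $[f]_{0,r}\le-1+\sigma/4$. By \eqref{eq:sc2}, its mean slope on all of $\gamma_i$ is at most $-1+\sigma/2$. That is,
\[
|y_jq|\ge|y_jy_i|+(1-\sigma/2)|y_iq|.
\]
Also $1>|y_iy_j|\ge(\Lambda-1)|y_iq|>|y_iq|/\sigma$.

(b) If $K$ is large, doubling and the pigeonhole principle give nested subsets $E_M\supset\dots\supset E_1$ of the given set, each with at least two points, such that $\diam E_{i}\le\diam E_{i+1}/(2\Lambda)$. Choose $q\in E_1$ and $y_i\in E_i$ with $|qy_i|\ge\frac12\diam E_i$, and apply (a).
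\end{proof}

Let $\cS_k(\eps,r)$ be the set of points having no $(k+1,\eps)$-strainer of size at least $r$. It increases with $r$ and contains $X\setminus A_{k+1}(\eps)$. The next proof combines a bound along fibers with induction on $k$. This is the scheme used by Li and Naber \cite{LiNaber} for Alexandrov spaces.

\begin{proposition}[Packing estimate]\label{prop:pack}
For $0\le k\le n$ and $\eps\in(0,1)$ there is $C$ such that every $r$-separated subset $E$ of $\cS_k(\eps,r)\cap B(x,R)$, where $0<r\le R\le1$, has at most $C(R/r)^k$ points.
\end{proposition}

\begin{proof}
We first show that every $(k,\eps)$-ball $B$ of radius $\rho$ satisfies
\begin{equation}\label{eq:local}
\#(E\cap B)\le K\Big(1+\frac{2\rho}{\eps r}\Big)^k.
\end{equation}
Cover $F(B)$ by at most $(1+2\rho/(\eps r))^k$ cubes of side $\eps r$. Suppose that more than $K$ points of $E\cap B$ map to one cube, and choose $w,p,q$ among them by Lemma~\ref{lem:triples}(b). Since $E$ is $r$-separated, Lemma~\ref{lem:add}(a) gives a $(k+1,\eps)$-strainer at $w$ of size at least $r$. This contradiction proves \eqref{eq:local}.

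For $k=0$ the proposition follows from \eqref{eq:local} and doubling. Let $k\ge1$, and assume it for $k-1$ and all parameters. Put $r_j=2^jr$, and let $J$ be maximal with $r_J\le R$. Write $T_j=\cS_{k-1}(\eps/2,r_j)$, and split $E$ into
\[
E_0=E\cap T_0,\qquad E_j=E\cap(T_j\setminus T_{j-1})\quad(1\le j\le J),\qquad E_{J+1}=E\setminus T_J.
\]
By induction, $\#E_0\le C(R/r)^{k-1}$.

For $1\le j\le J$, induction bounds a maximal $r_j$-separated subset of $E_j$ by $C(R/r_j)^{k-1}$. By doubling, $E_j$ is then covered by $C(R/r_j)^{k-1}$ balls of radius $\sigma r_{j-1}/100$ with centers in $E_j$. For $j=J+1$ the same follows from doubling alone. By Lemma~\ref{lem:ball} these are $(k,\eps)$-balls, so \eqref{eq:local} gives
\[
\#E_j\le C(R/r_j)^{k-1}(r_j/r)^k=C\,2^j(R/r)^{k-1}.
\]
Summing over $j\le J+1$ gives the claim, since $2^J\le R/r$.
\end{proof}

For rectifiability we use a pointwise lower bound on the strainer map, as in \cite{LN}.

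\begin{proposition}\label{prop:rect}
The set $X\setminus A_{k+1}(\eps)$ is $k$-rectifiable.
\end{proposition}

\begin{proof}
This set is the union of the sets $A_j(\eps)\setminus A_{j+1}(\eps)$ with $j\le k$, and $X$ is separable. So it suffices to show, for every $k$, that $E=B\setminus A_{k+1}(\eps)$ is $k$-rectifiable when $B$ is a $(k,\eps)$-ball.

We claim that each $q\in E$ has a radius $r(q)>0$ such that $|F(y)-F(q)|\ge\eps|yq|$ for all $y\in E\cap B(q,r(q))$. Otherwise the points violating this inequality accumulate at $q$. Lemma~\ref{lem:triples}(a) gives two of them, $w$ and $p$, such that $(p,q)$ is $\eps$-straight at $w$. Then $|F(q)-F(w)|<\eps|wq|$ and
\[
|F(p)-F(w)|\le\eps(|pq|+|wq|)<3\eps|wp|.
\]
So $w\in A_{k+1}(\eps)$ by Lemma~\ref{lem:add}(a), a contradiction.

For each $m$, divide $\{q\in E:r(q)>1/m\}$ into countably many sets of diameter less than $1/m$. The map $F$ is bi-Lipschitz on each of them.
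\end{proof}

\subsection{Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A complete geodesic space that is doubling at small scales is proper and has finite Hausdorff dimension. Finite Hausdorff dimension implies \eqref{eq:H}, and so finite strainer number.

Now let the strainer number be $n<\infty$. Then \eqref{eq:H} holds for some $\eps_0$, so $X$ is proper and doubling at scales at most $1$. Since $\cS_n(\eps_0,r)=X$, Proposition~\ref{prop:pack} gives the packing bound. The bound on $\cH^n$ and the inequality $\dim_HX\le n$ follow. Since $A_n(\eps_0)\ne\emptyset$, Proposition~\ref{prop:chart} gives an $n$-dimensional chart. Hence $\cH^n(X)>0$, and both dimensions equal $n$. We may therefore take $\eps_0=4^{-n-3}$, so the constants depend only on $n$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Propositions~\ref{prop:pack} and~\ref{prop:rect} with $\eps_0=4^{-n-3}$. The case $k=n$, $\eps=\eps_0$ gives rectifiability of $X$. The measure bound follows from the packing bound as $r\to0$. The last assertion follows from Lemma~\ref{lem:compare}, because $S$-concavity and the sets $\cA(k,\delta,\delta)$ are invariant under all rescalings.
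\end{proof}

\subsection{Manifold part and tangent cones}
The next lemma is a quantitative form of an idea of Hitzelberger and Lytchak \cite{HL}: affine coordinates force the metric to come from a norm.

\begin{lemma}\label{lem:linear}
Let $U\subset X$ be open, and let $F:U\to\R^k$ have open image and satisfy $L^{-1}|yz|\le|F(y)-F(z)|\le|yz|$. Let $g:U\to\R$ be $1$-Lipschitz. Suppose that $F$ and $g$ are $\eps$-affine, with $\eps\le1/2$. Then for each $x\in U$ there are a norm $N\ge|\cdot|$ and a positively homogeneous function $\psi$ on $\R^k$ such that
\[
\big||yz|-N(v)\big|\le C(L)\eps|v|,\qquad|g(z)-g(y)-\psi(v)|\le C(L)\eps|v|
\]
for all $y,z$ near $x$, where $v=F(z)-F(y)$.
\end{lemma}

\begin{proof}
Identify $U$ with $F(U)$, so that $x=0$, and continue to write $\sd$ for the metric of $X$. Choose $\rho>0$ such that the cube $\{|v|\le2\rho\}$ and all geodesics between its points lie in $U$. Let $\varphi$ and $\psi$ be the positively homogeneous functions with
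\[
\varphi(v)=\sd(0,v),\qquad\psi(v)=g(v)-g(0)\qquad\text{for }|v|=\rho.
\]
Then $|v|\le\varphi(v)\le L|v|$.

Let $|y|,|z|\le\eps\rho$ and $v=z-y\ne0$. Put $t=|v|/\rho\le1$ and $w=y+v/t$. Let $\gamma:[0,1]\to U$ be admissible from $y$ to $w$, with constant speed. By \eqref{eq:affine}, $|\gamma(t)-z|\le\eps L|v|$. Hence
\[
|\sd(y,z)-t\,\sd(y,w)|\le\eps L^2|v|.
\]
Replacing $y,w$ by $0,w-y$ moves each point a distance at most $L\eps\rho$. Therefore
\begin{equation}\label{eq:phi}
|\sd(y,z)-\varphi(v)|\le\theta|v|,\qquad\theta=3L^2\eps.
\end{equation}
The same two comparisons, with \eqref{eq:affine} applied to $g$, give $|g(z)-g(y)-\psi(v)|\le4L^2\eps|v|$.

Define
\[
N(v)=\inf\Big\{\sum_i\min\{\varphi(v_i),\varphi(-v_i)\}:\ v=\sum_iv_i\Big\},
\]
the infimum being over finite sums. This is a norm with $|\cdot|\le N\le\varphi$. Given a decomposition of $v$, scale it so that all partial sums have norm at most $\eps\rho$. The triangle inequality, the symmetry of $\sd$ and \eqref{eq:phi} then give $\varphi(v)-\theta|v|\le(1+\theta)N(v)$. So $0\le\varphi(v)-N(v)\le(L+1)\theta|v|$, and the lemma follows from \eqref{eq:phi}.
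\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\eps\le4^{-n-3}$. For a non-empty open set $U$, Propositions~\ref{prop:open} and~\ref{prop:rect} give
\[
\dim_HU=\max\{m:U\cap A_m(\eps)\ne\emptyset\}.
\]
So all local dimensions belong to $\{1,\dots,n\}$. A point of $X^k$ lies in the closure of $A_k(\eps)$, and has a neighborhood missing $A_{k+1}(\eps)$. By Proposition~\ref{prop:chart}, $M^k$ is dense in $X^k$ and contains $X^k\cap A_k(\eps)$. Now (i) follows from Theorem~\ref{thm:B}.

By Proposition~\ref{prop:chart} and Lemma~\ref{lem:linear} with $L=4^k$, every point of $X^k\cap\bigcap_\eps A_k(\eps)$ is regular. So (ii) also follows from Theorem~\ref{thm:B}.

Let $x\in X^k$ be regular. Tangent cones at $x$ exist by doubling. Choose normed spaces $V_j$ as in the definition of regularity, with $\theta=1/j$. A subsequence converges to some $V$ in the Banach--Mazur compactum. Every tangent cone at $x$ admits pointed $(1+\theta)$-bi-Lipschitz maps onto $V$ for all $\theta>0$, so it is isometric to $V$ by the Arzel\`a--Ascoli theorem. The tangent cones at regular points sufficiently near $x$ are $(1+1/j)$-bi-Lipschitz to $V_j$. By Rademacher's theorem the equivalence can be taken linear. This proves (iii).
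\end{proof}

\section{Boundary and Finsler structure}\label{sec:BC}

\subsection{One-dimensional fibers}
Half-space charts for Alexandrov spaces were constructed in \cite{BGP}. The following analogue does not yet use Busemann concavity.

\begin{proposition}\label{prop:tri}
Let $X$ have dimension $n\ge2$, and put $L=4^{n-1}$. Suppose that $\eps'\le4^{-n-3}$ and $\theta:=4L\eps<\sigma(\eps')$. Let $F$ be the map of an $(n-1,\eps)$-strainer at $x$. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $x\in A_n(\eps')$;
\item a neighborhood of $x$ is bi-Lipschitz to a neighborhood of $0$ in $\R^{n-1}\times[0,\infty)$, with $x$ corresponding to $0$;
\item $x$ is isolated in $F^{-1}(F(x))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Subtract a constant so that $F(x)=0$, and write $\Pi_v=F^{-1}(v)$. Let $B=B(x,\rho)$ be an $(n-1,\eps)$-ball. It is also an $(n-1,\eps')$-ball. Since $A_{n+1}(\eps')=\emptyset$, Proposition~\ref{prop:chart} applies to every $(n,\eps')$-strainer.

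\step{Step 1: radial arcs.}
Let $y,z\in\Pi_v$ with $\bar B(y,|yz|)\subset B$. We claim that there is a $(1+\theta)$-Lipschitz curve $c:[0,|yz|]\to\Pi_v$ from $y$ to $z$ with $|yc(s)|=s$. We call it a \emph{radial arc}.

Fix a small $t>0$, and put $z_0=z$. If $z_i\in\Pi_v$ and $|yz_i|>t$, move a distance $t$ toward $y$ along an admissible geodesic. By \eqref{eq:affine}, $F$ changes by at most $\eps t$. By Proposition~\ref{prop:open}, there is a point $z_{i+1}\in\Pi_v$ within $L\eps t$ of the point reached. Thus
\[
|z_iz_{i+1}|\le(1+L\eps)t,\qquad|yz_i|-|yz_{i+1}|\ge(1-L\eps)t.
\]
The chain ends within $t$ of $y$, and $|z_iz_j|\le(1+\theta)(|yz_i|-|yz_j|)$ for $i<j$. By properness, a subsequence of these chains converges to a radial arc as $t\to0$.

\step{Step 2: local structure of fibers.}
Let $w\in\Pi_v\cap B$. There is $r>0$ with $B(w,r)\subset B$ and the following property: for each $u\in\Pi_v$ with $0<|wu|<r$, some $p\in\Pi_v\cap B$ makes $(p,w)$ $\eps$-straight at $u$. Indeed, by Lemma~\ref{lem:triples}(a), the points $u$ having no such $p$ cannot accumulate at $w$.

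By Lemma~\ref{lem:add}(a) and Proposition~\ref{prop:chart}, $(F,\sd_p)$ is a chart near $u$. So $\Pi_v$ is an open arc near $u$, on which $\sd_p$ has lower Lipschitz constant $4^{-n}$. The function $\sd_p+\sd_w$ is $\eps$-Lipschitz near $u$, and $\eps<4^{-n}$. Hence $\sd_w$ is injective on this arc near $u$. It follows that
\[
\sd_w:\Pi_v\cap B(w,r)\setminus\{w\}\to(0,r)
\]
is a proper local homeomorphism, and so a trivial finite covering. Thus $\Pi_v\cap B(w,r)$ consists of $w$ and $m\ge0$ otherwise disjoint arcs issuing from $w$, each parametrized by $\sd_w$.

Suppose that $m\ge2$. Choose $p$ and $q$ on different arcs, with $|wp|=r/4$ and $|wq|=\sigma(\eps')r/8$. A radial arc from $p$ to $q$ stays in $B(w,r)$, so it passes through $w$. Hence
\[
|pq|\ge|pw|+\frac{|wq|}{1+\theta},
\]
and $(p,q)$ is $\eps'$-straight at $w$. By Lemma~\ref{lem:add}(a), $w\in A_n(\eps')$. The chart $(F,\sd_p)$ then shows that $m=2$.

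Therefore, apart from isolated points, $\Pi_v\cap B$ is a one-dimensional manifold with boundary. We call the points with $m=1$ \emph{endpoints}. If neither (a) nor (c) holds, then $x$ is an endpoint. We assume this and prove (b).

\step{Step 3: fibers with an endpoint.}
Put $V=B(x,\rho/4)$, and let $e\in V$ be an endpoint of $\Pi_v$. Two radial arcs starting at $e$ agree near time $0$, by Step 2. Suppose that they agree up to a positive time $t$ interior to both domains. The first arc then covers a neighborhood in $\Pi_v$ of their common point at time $t$. Both are parametrized by $\sd_e$, so they agree beyond $t$. Hence they agree on their common domain, and
\begin{equation}\label{eq:radial}
|ab|\le2\big||ea|-|eb|\big|\qquad\text{for }a,b\in\Pi_v\cap V.
\end{equation}

Choose $y\in\Pi_0\cap V$ with $y\neq x$, and put $s=|xy|/2$. From now on $v$ and $v'$ are close to $0$. By openness there are points $y_v\in\Pi_v\cap V$ with $|xy_v|>3s/2$. If $e\in B(x,s/4)$ is an endpoint of $\Pi_v$, then every other point of $\Pi_v\cap B(x,s/4)$ is interior to the radial arc from $e$ to $y_v$. So $\Pi_v$ has at most one endpoint in $B(x,s/4)$.

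\step{Step 4: endpoints persist.}
Let $e\in B(x,s/8)$ be an endpoint of $\Pi_v$, and suppose that $0<\delta:=L|v-v'|\le s/100$. We claim that $\Pi_{v'}$ has an endpoint within $12\delta$ of $e$.

Choose $a\in\Pi_{v'}$ with $|ae|\le\delta$. Let $P$ be the component of $\Pi_{v'}\cap B(x,s)$ containing $a$. It is open in $\Pi_{v'}$ and closed in $B(x,s)$. It is not compact, since a radial arc from $a$ to $y_{v'}$ leaves $B(x,s)$. So $P$ is homeomorphic to a line or a closed half-line.

Suppose that $P$ has no endpoint in $\bar B(a,11\delta)$. Each of the two components of $P\setminus\{a\}$ either contains an endpoint or leaves $\bar B(x,s/2)$. So there are points $b_1,b_2$, one in each component, with $|ab_i|=11\delta$. Choose $b_i'\in\Pi_v$ with $|b_ib_i'|\le\delta$. Then $9\delta\le|eb_i'|\le13\delta$. By \eqref{eq:radial}, $|b_1'b_2'|\le8\delta$, and hence $|b_1b_2|\le10\delta$. A radial arc from $b_1$ to $b_2$ therefore lies in $P$ and avoids $a$. This is impossible, which proves the claim.

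\step{Step 5: the chart.}
Apply Step 4 first with $e=x$, and then with the endpoints obtained. By Step 3, for small $v$ the fiber $\Pi_v$ has a unique endpoint $e(v)\in B(x,s/8)$, and $v\mapsto e(v)$ is $12L$-Lipschitz. Let $\Psi(v,t)$, for $0\le t<s/2$, be the point at time $t$ on the radial arc from $e(v)$ to $y_v$. By \eqref{eq:radial}, $\Psi$ is inverse near $x$ to the Lipschitz map
\[
a\mapsto\big(F(a),\,\sd(a,e(F(a)))\big).
\]
The map $\Psi$ is $2$-Lipschitz in $t$. To vary $v$, choose $b\in\Pi_{v'}$ within $L|v-v'|$ of $\Psi(v,t)$. Then $|\sd(b,e(v'))-t|\le13L|v-v'|$. By \eqref{eq:radial}, $\sd(\Psi(v,t),\Psi(v',t))\le27L|v-v'|$. This proves (b).
\end{proof}

\subsection{Codimension two}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Fix a bounded set $W\subset X$ and $\eps'\le4^{-n-3}$. We show that case (c) of Proposition~\ref{prop:tri} does not occur in $W$ when $\eps$ is small.

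Choose a bi-Lipschitz copy $Q\subset X$ of an $n$-cube, and $D>\diam(W\cup Q)$. There is $\kappa>0$ with $\beta_Q(\tau D)\ge\kappa\tau^{-n}$ for $0<\tau<1$. Contract toward $x\in W$ with ratio $r/D$. By \eqref{eq:BC},
\begin{equation}\label{eq:lower}
\beta_{B(x,r)}(\tau r)\ge\kappa\tau^{-n}\qquad\text{for }0<r\le D.
\end{equation}

Suppose that (c) holds at $x\in W$, and normalize $F(x)=0$. By openness, $|xz|\le L|F(z)|$ for $z$ near $x$. Let $r$ be small, and let $y,z\in B(x,r)$ satisfy $|F(y)-F(z)|\le\eps r$. Choose $o$ with $F(o)=-F(y)$ and $|xo|\le Lr$. Let $y'$ and $z'$ be the midpoints of admissible geodesics from $o$ to $y$ and to $z$. These geodesics have length at most $2Lr$, so \eqref{eq:affine} gives
\[
|F(y')|\le L\eps r,\qquad|F(z')|\le2L\eps r.
\]
Thus $|y'z'|\le3L^2\eps r$, and \eqref{eq:BC} gives $|yz|\le6L^2\eps r$. Covering $F(B(x,r))$ by cubes of side $\eps r$, we obtain
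\[
\beta_{B(x,r)}(7L^2\eps r)\le(3/\eps)^{n-1}.
\]
This contradicts \eqref{eq:lower} if $\eps$ is small in terms of $n$ and $\kappa$.

For small $\eps$, Proposition~\ref{prop:tri} now gives
\[
W\setminus\big(A_n(\eps')\cup\partial_0X\big)\subset X\setminus A_{n-1}(\eps).
\]
By Theorem~\ref{thm:B}, the set on the left is $(n-2)$-rectifiable and has finite $\cH^{n-2}$-measure. It contains $W\cap\Sigma$, which proves the first assertion. Every point of $\bigcap_{\eps'}A_n(\eps')$ is regular. Taking a countable union over $W$ and $\eps'$ proves the second assertion.
\end{proof}

\subsection{Finsler structure}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
The set $A=A_n(4^{-n-3})$ has full measure by Theorem~\ref{thm:B}. Cover it by countably many strainer charts $F_\alpha:U_\alpha\to\R^n$ from Proposition~\ref{prop:chart}. Let $\mathcal P$ be the countable set of points $p$ for which $\sd_p$ is a coordinate of some chart. Let $X^\circ$ consist of those $x\in A$ such that, for every $p\in\mathcal P$, there is $q\ne x$ with $|pq|=|px|+|xq|$. For each $p$ this is an $F_\sigma$ condition, by properness. So $X^\circ$ is Borel.

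\step{Full measure.}
Let $p\in X$ and $0<t<1$. By \eqref{eq:BC}, the rule $\gamma(t)\mapsto\gamma(1)$, for constant-speed geodesics $\gamma:[0,1]\to X$ starting at $p$, defines a $1/t$-Lipschitz map $\Theta_{p,t}$ from a subset of $X$ onto $X$. Hence the compact set $Y_t=\Theta_{p,t}^{-1}(\bar B(p,R))\subset\bar B(p,tR)$ satisfies
\[
\cH^n(Y_t)\ge t^n\cH^n(\bar B(p,R)).
\]
Balls have finite measure, so letting $t\to1$ shows that $X^\circ$ has full measure. The same inequality shows that every ball has positive measure.

\step{Assertions (i) and (ii).}
Let $x\in X^\circ$, and let $\sd_p$ be a coordinate of a chart containing $x$. Moving $q$ along a geodesic toward $x$ makes $(p,q)$ $\eps$-straight at $x$, for any prescribed $\eps$. By Lemma~\ref{lem:affine}, $\sd_p$ is $\eps$-affine near $x$.

So Lemma~\ref{lem:linear} applies for every small $\eps$, with $F=F_\alpha$, $L=4^n$, and $g$ any coordinate of another chart containing $x$. By its estimates and homogeneity, the resulting norms and functions $\psi$ are uniformly Cauchy on the unit sphere as $\eps\to0$. Their limits $N^\alpha_x$ and $\psi_x$ satisfy
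\[
|yz|=N^\alpha_x(v)+o(|v|),\qquad g(z)-g(y)=\psi_x(v)+o(|v|)
\]
as $y,z\to x$, where $v=F_\alpha(z)-F_\alpha(y)$. Since both points vary, the first relation implies that $x\mapsto N^\alpha_x$ is continuous. The second implies that $\psi_x$ is additive, hence linear. This is strict differentiability of the transition maps. The first relation, written in both charts, shows that the derivatives identify the norms.

\step{Assertion (iii).}
By (i), for the curves in question the Finsler speed equals the metric speed almost everywhere. It remains to find almost minimizing ones.

For each $t\in(0,1)$ the set $\Theta_{x,t}(X\setminus X^\circ)$ is null, the map being applied where it is defined. The set of pairs $(z,t)$ with $z\in\Theta_{x,t}(X\setminus X^\circ)$ is analytic, hence measurable. By Fubini's theorem, for almost every $z$, each geodesic from $x$ to $z$ lies in $X^\circ$ at almost all times. The same holds with $y$ in place of $x$. Choose $z$ with both properties arbitrarily close to $y$. The broken geodesic from $x$ through $z$ to $y$ has length at most $|xy|+2|yz|$.
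\end{proof}

\section{An $S$-concave space of non-constant dimension}\label{sec:example}
Spaces of non-constant dimension satisfying $\mathrm{MCP}$ for a suitable measure were found by Ketterer and Rajala \cite{KR}. Our example also joins one- and two-dimensional pieces, but its metric is different.

On the plane with coordinates $(x,y)$, put $\phi=\tanh y$. For a vector $(a,b)$ define
\[
P(y;a,b)=(1+|\phi|^3)a^4+\phi^2a^2b^2+b^4,\qquad N_y(a,b)=P(y;a,b)^{1/4}.
\]
The function $P$ is of class $C^2$, and
\[
P_{aa}\ge12a^2+2\phi^2b^2,\qquad P_{bb}=2\phi^2a^2+12b^2,\qquad P_{ab}=4\phi^2ab.
\]
Both $P_{aa}$ and $P_{bb}$ are at least $9|\phi ab|$, so
\begin{equation}\label{eq:dominant}
|P_{ab}|\le\tfrac12\min\{P_{aa},P_{bb}\}.
\end{equation}
Hence $P(y;\cdot)$ is a convex coercive polynomial, and therefore strictly convex. Thus $N_y$ is a strictly convex norm, uniformly comparable to the Euclidean norm. Let $\sd$ be the associated length metric on $\R^2$. It is proper and geodesic.

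\subsection{Semiconcavity}

\begin{lemma}\label{lem:plane}
For each bounded $\Omega\subset\R^2$ there is $S$ such that $\sd(p,\gamma(t))^2-St^2$ is concave for all $p\in\Omega$ and all geodesics $\gamma$ of $(\R^2,\sd)$ contained in $\Omega$.
\end{lemma}

\begin{proof}
We first bound the acceleration of a geodesic $\gamma$. Its velocity $(a,b)$ satisfies $|a|,|b|\le1$. By Jensen's inequality, $\gamma$ minimizes $\int P\,dt$. The integrated Euler--Lagrange equations say that $P_a$ is constant and that $P_b$ is a primitive of $P_y$. By strict convexity the velocity is continuous. By the implicit function theorem it is $C^1$ wherever $P_{aa}P_{bb}>0$. At such times,
\begin{align*}
|P_{aa}a'+P_{ab}b'|&=|bP_{ay}|\le12a^2+4|\phi ab|\le2P_{aa},\\
|P_{ab}a'+P_{bb}b'|&=|P_y-bP_{by}|\le3\phi^2a^2+2b^2\le2P_{bb}.
\end{align*}
With \eqref{eq:dominant}, this gives $|a'|,|b'|\le4$.

At the remaining times, $y=0$ and the velocity is one of $(\pm1,0)$, $(0,\pm1)$. By continuity, it has the same value at the first and last such times in any sufficiently short closed interval. So the velocity is $4$-Lipschitz throughout.

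Next, $\sd(p,z)^2$ is the minimum of $\int_0^1N^2\,dt$ over curves $c$ from $p$ to $z$. The function $N^2$ is $C^2$ away from $(a,b)=0$ and homogeneous of degree two in $(a,b)$. It is therefore $C^{1,1}$ on bounded sets of $(y,a,b)$. Comparing a minimizer $c(t)$ with the curves $c(t)\pm th$, we obtain
\[
\sd_p^2(z+h)+\sd_p^2(z-h)-2\sd_p^2(z)\le C|h|^2
\]
for $p,z,h$ in bounded sets. The Euclidean midpoint of $\gamma(t-s)$ and $\gamma(t+s)$ is within $2s^2$ of $\gamma(t)$, and the functions $\sd_p^2$ are uniformly Lipschitz on bounded sets. So the second differences of $\sd_p^2\circ\gamma$ with step $s$ are at most $2Ss^2$ for some $S=S(\Omega)$.
\end{proof}

\subsection{Branching geodesics}
Replacing $y$ by $|y|$ preserves lengths, so we work in the half-plane $y\ge0$. Put $\nu(y)=N_y(1,0)$. This function is increasing, $\nu(0)=1$, and $\nu-1\ge\phi^3/6$. For $1\le E\le\nu(y)$ let
\[
W(y,E)=\inf_{v>0}\frac{N_y(1,v)-E}{v},\qquad w(y)=W(y,1).
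\]
Then $W$ is non-negative and concave in $E$, and
\begin{equation}\label{eq:calibration}
N_y(a,b)\ge E|a|+W(y,E)|b|.
\end{equation}
Testing with $v=\phi^{3/4}$ gives $w\le\phi^{9/4}$.

For $y>0$, the derivative $\partial_aN_y(1,v)$ decreases strictly from $\nu(y)>1$ to $0$ as $v$ runs from $0$ to $\infty$. Let $v(y)$ be the slope at which it equals $1$. By Euler's identity and convexity, the infimum defining $w(y)$ is attained there. Thus
\begin{equation}\label{eq:equality}
N_y(1,v(y))=1+w(y)v(y).
\end{equation}
In particular, $1/v\le w/(\nu-1)\le6\phi^{-3/4}$. So the integrals
\[
u(y)=\int_0^yw,\qquad T(y)=\int_0^y\frac1v,\qquad\tau(y)=\int_0^y\frac{w}{\nu-1}
\]
are finite, and $T\le\tau$. A curve of slope $-v$ starting at height $y$ reaches the axis after the finite horizontal distance $T(y)$.

\begin{lemma}\label{lem:axis}
Let $z_i=(x_i,y_i)$ with $y_i\ge0$. Suppose that $x_2-x_1\ge\tau(y_1)+\tau(y_2)$, or that $y_1y_2=0$ and $x_2-x_1\ge T(y_1)+T(y_2)$. Then the path that descends from $z_1$ with slope $-v$, follows the axis, and ascends to $z_2$ with slope $v$ is a geodesic.
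\end{lemma}

\begin{proof}
By \eqref{eq:equality}, this path has length $\ell=x_2-x_1+u(y_1)+u(y_2)$. Consider another path in the half-plane, with least height $y_0$, and put $E=\nu(y_0)$. By \eqref{eq:calibration}, its length is at least
\[
E(x_2-x_1)+\sum_{i=1,2}\int_{y_0}^{y_i}W(y,E)\,dy.
\]
For $y>y_0$, concavity in $E$ gives
\[
W(y,E)\ge w(y)-(E-1)\frac{w(y)}{\nu(y)-1},
\]
and the right side is non-positive for $0<y\le y_0$. So the length is at least
\[
\ell+(E-1)\big(x_2-x_1-\tau(y_1)-\tau(y_2)\big).
\]
In the first case both factors are non-negative. In the second case $E=1$.
\end{proof}

\begin{lemma}\label{lem:bead}
Any two points of $D(m,h)=\{(x,y):y\ge0,\ T(y)+|x-m|\le T(h)\}$ are joined by a geodesic of $(\R^2,\sd)$ contained in $D(m,h)$.
\end{lemma}

\begin{proof}
Take a geodesic in the half-plane. The quantity $E=\partial_aN=P_a/4$ is constant along it and has the sign of $a$. We may therefore assume that $a\ge0$.

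If $E\ge1$, then $|b|\le v(y)a$ wherever $y>0$. So $T(y)+x$ is non-decreasing and $T(y)-x$ is non-increasing. If $E<1$, then $b$ never vanishes, and $|b|\ge v(y)a$ wherever $y>0$. So both functions $T(y)\pm x$ are again monotone. Within the half-plane, $D(m,h)$ is defined by upper bounds on these two functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\mathcal C\subset[0,1]$ be a Cantor set of positive length containing $0$ and $1$. Let $(m_j-\ell_j,m_j+\ell_j)$ be its gaps. Choose $0<h_j\le\ell_j$ with $T(h_j)+\tau(h_j)\le\ell_j$, and equip
\[
X=\big([0,1]\times\{0\}\big)\cup\bigcup_jD(m_j,h_j)
\]
with the restriction of $\sd$. This set is compact.

Two points of the same set $D(m_j,h_j)$ are joined by a geodesic in $X$, by Lemma~\ref{lem:bead}. Any other pair of points satisfies one of the hypotheses of Lemma~\ref{lem:axis}. The resulting geodesic lies in $X$, because $T(y)+|x-m_j|$ does not increase during a descent with slope $\pm v$. So $X$ is geodesic. Its geodesics are geodesics of the plane, and Lemma~\ref{lem:plane} shows that $X$ is $S$-concave.

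Over each gap, $X$ contains both an open arc and an open two-dimensional disc. In particular, the support of $\cH^2$ misses an open set and is disconnected, which excludes $\mathrm{MCP}(K,N)$. Every point of $\mathcal C\times\{0\}$ is a limit of both $M^1$ and $M^2$. By invariance of dimension, it has no neighborhood homeomorphic to a manifold with boundary. Finally, $\sd$ is the usual metric on the axis, so $\cH^1(\mathcal C\times\{0\})>0$.
\end{proof}

\section{Further problems and discussion}\label{sec:problems}
The second question of \cite[Problem 7.5]{HY2} asks for a canonical topological stratification of $S$-concave Busemann concave spaces. We do not settle it. Theorem~\ref{thm:E} describes the topology only outside the set $\Sigma$.

\begin{problem}
In the setting of Theorem~\ref{thm:E}, does every point of $\Sigma$ have a conical neighborhood?
\end{problem}

The change of dimension in Section~\ref{sec:example} comes from geodesics that branch tangentially. Busemann concavity is a quantitative form of non-branching, and we do not know whether the qualitative form suffices.

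\begin{problem}
Does a finite-dimensional non-branching $S$-concave space have constant dimension?
\end{problem}

\end{document}
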